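\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\g}{\mathfrak g} \nc{\n}{\mathfrak n} \nc{\fb}{\mathfrak b}
\nc{\fu}{\mathfrak u} \nc{\U}{\mathbf U} \nc{\D}{\mathbb D}
\nc{\CC}{\mathbb C} \nc{\Q}{\mathbb Q} \nc{\Z}{\mathbb Z}
\nc{\BA}{\mathbb A} \nc{\triv}{\underline{\mathbb C}}
\nc{\CN}{\mathcal N} \nc{\tN}{\widetilde{\mathcal N}}
\nc{\CL}{\mathcal L} \nc{\CF}{\mathcal F} \nc{\C}{\mathcal C}
\nc{\CI}{\mathcal I} \nc{\CK}{\mathcal K} \nc{\CX}{\mathcal X}
\nc{\CT}{\mathcal T} \nc{\CU}{\mathcal U} \nc{\FS}{\mathcal{FS}}
\nc{\sa}{\mathsf a} \nc{\sF}{\mathsf F} \nc{\sM}{\mathsf M}
\nc{\sN}{\mathsf N} \nc{\ten}{\otimes}
\nc{\ext}{\operatorname{Ext}} \nc{\Ext}{\operatorname{Ext}^{\bullet}}
\nc{\Exts}{\operatorname{Ext}^{\frac\infty2+\bullet}}
\nc{\si}{\frac\infty2} \nc{\Hom}{\operatorname{Hom}}
\nc{\RHom}{\operatorname{RHom}} \nc{\End}{\operatorname{End}}
\nc{\Ind}{\operatorname{Ind}} \nc{\rad}{\operatorname{rad}}
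\nc{\gr}{\operatorname{gr}} \nc{\ch}{\operatorname{ch}}
\nc{\Theorem}{{\bf Theorem:}\ } \nc{\Lemma}{{\bf Lemma:}\ }
\nc{\Prop}{{\bf Proposition:}\ } \nc{\Cor}{{\bf Corollary:}\ }
\nc{\Def}{{\bf Definition:}\ }
\nc{\dok}{\smallskip\noindent{\bf Proof.}\ }
\nc{\sssn}{\subsubsection{}}

\title[Semiinfinite cohomology of Weyl modules]{Semiinfinite cohomology of
contragradient Weyl modules at singular weights and small roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper extends the main theorem of Arkhipov's article \cite{Ar2}. Fix a
simple complex Lie algebra $\g$, with positive roots $R^+$ and Coxeter number
$h$, and a root of unity $\xi$ of odd order $\ell$, prime to $3$ in type $G_2$.
Let $\fu_\ell$ be the small quantum group and $\D W_\ell(\lambda)$ the
contragradient Weyl module of highest weight $\lambda$. Let $\mu:\tN\to\CN$ be
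the Springer resolution of the nilpotent cone, $p$ the projection of $\tN$ to
the flag variety, and $\CL(\nu)$ the line bundle of weight $\nu$ on the latter.
Ordinary cohomology was computed by Ginzburg and Kumar.

\medskip\noindent\Theorem (\cite{GK}) For $\ell>h$ and $\nu$ dominant,
$$\Ext_{\fu_\ell}(\triv,\D W_\ell(\ell\nu))=H^0(\tN,p^*\CL(\nu)).$$

Arkhipov proved a semiinfinite counterpart, first for $\nu=0$, where it was
conjectured by Feigin \cite{Ar1}, and then in the following form.

\medskip\noindent\Theorem (\cite{Ar2}) For $\ell>h$ prime and $\nu$ dominant,
$$\Exts_{\fu_\ell}(\triv,\D W_\ell(\ell\nu))=
H^{\sharp(R^+)}_{\mu^{-1}(\n^+)}(\tN,p^*\CL(\nu))$$
as modules over $\g$ and over $\CC[\CN]$.

\medskip
The closest later work is that of Bezrukavnikov and Positselski \cite{BP}. Using
the equivalence of \cite{ABG}, they express semiinfinite cohomology in the
principal block as cohomology with supports. This removes the primality
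assumption, but it keeps $\ell>h$ and requires the highest weight to be linked
to zero. For $\ell\le h$ the ring $\Ext_{\fu_\ell}(\triv,\triv)$ was studied in
\cite{BNPP}. For $\ell<h$ Arkhipov's formula is false as it stands
(see \ref{small}).

We treat all dominant weights, without comparing $\ell$ to $h$. Put
$$d(\lambda)=\sharp\{\alpha\in R^+\mid \ell\text{ does not divide }
\langle\lambda+\rho,\alpha^\vee\rangle\}.$$
For a simple $\fu_\ell$-module $L$, the cohomology
$\Ext_{\fb^-_\ell}(L,\CC_\lambda)$ of the small Borel subalgebra defines a
coherent sheaf $\CF_{L,\lambda}$ on $\tN$. It equals $p^*\CL(\nu)$ when
$\ell>h$, $L=\triv$ and $\lambda=\ell\nu$.

\medskip\noindent\Theorem Let $\ell\ge3$ if $\g$ is simply laced and $\ell\ge5$
otherwise. For every dominant $\lambda$ and every simple $L$,
$$\Exts_{\fu_\ell}(L,\D W_\ell(\lambda))=
H^{d(\lambda)}_{\mu^{-1}(\n^+)}(\tN,\CF_{L,\lambda})$$
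as modules over $\g$ and over $\CC[\CN]$. The sheaf $\CF_{L,\lambda}$ is
Cohen--Macaulay, and its cohomology with these supports vanishes in all other
degrees.

\medskip
The main point is the vanishing. It allows us to deduce, for $L=\triv$, a closed
character formula and parity vanishing for all such $\ell$ and $\lambda$
(Theorem \ref{char}). The roots of unity that are not covered are listed in
\ref{limits}.

\subsection{} The second section fixes notation and gives the full statement. In
the third we construct the main tool, a Koszul grading on all blocks of
$\fu_\ell$. It comes from Frobenius weights on the factorizable sheaves of
Bezrukavnikov, Finkelberg and Schechtman \cite{BFS}. The fourth section proves
the theorem, and the fifth contains the character formula.

Several ideas are borrowed. The deduction of Koszulity from purity follows
\cite{BGS} and \cite{ADL}. Koszulity is known for regular blocks \cite{AJS},
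and for singular blocks of restricted enveloping algebras in large
characteristic \cite{Ri}. In the latter setting the Loewy length of baby Verma
modules was found in \cite{AK}. The reduction to the Borel subalgebra goes back
to \cite{AJ}. Our dimension estimates are modelled on perverse coherent sheaves,
as used in \cite{Be}, and the passage to local cohomology adapts the argument of
\cite{BP}. The Weyl group action in the character formula is a form of the one
of Chinta and Gunnells \cite{CGu}. Sawin and Whitehead \cite{SW} have used
weights on configuration spaces, and functional equations of this type, to study
cohomology of Nichols algebras.

\section{Small quantum groups.}

\subsection{Quantum groups at roots of unity.} From now on $\ell$ is as in the
last theorem. Let $G\supset B^\pm\supset T$ be the simply connected group of
$\g$, its opposite Borel subgroups and their common torus. Let $X$ be the weight
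lattice and $W$ the Weyl group, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$.
Lusztig's quantum group $\U_\ell$ contains
$\fu_\ell=\fu_\ell^-\ten\fu_\ell^0\ten\fu_\ell^+$ as a normal Hopf subalgebra
with quotient $U(\g)$ \cite{L}. Put $\fb^\pm_\ell=\fu^0_\ell\fu^\pm_\ell$. In
view of this quotient, a character $\nu$ of $T$ is counted as the weight
$\ell\nu$.

Let $\C$ be the category of finite dimensional $X$-graded $\fu_\ell$-modules on
which $\fu^0_\ell$ acts according to the grading. It contains the baby Verma
module $Z(\lambda)$, induced from $\fb_\ell^+$, and its contragradient
$\D Z(\lambda)$, coinduced from $\fb_\ell^-$. It also contains the simple module
$L(\lambda)$ and its projective cover $P(\lambda)$. Tensoring with $\CC_\gamma$,
$\gamma\in\ell X$, is called a {\em shift}.

\sssn\label{facts} We use the following standard facts (\cite{APW}, \cite{AW},
\cite{An}).
\begin{itemize}
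\item[(a)] Projective and injective objects of $\C$ coincide. They have
filtrations by modules $Z(\lambda)$, and also by modules $\D Z(\lambda)$. The
space $\Ext_\C(Z(\lambda),\D Z(\kappa))$ is $\CC$ in degree $0$ if
$\lambda=\kappa$, and is zero otherwise.
\item[(b)] For restricted $\lambda$, the modules $L(\lambda)$ and $P(\lambda)$
extend to $\U_\ell$. These $L(\lambda)$ are all the simple $\fu_\ell$-modules.
\item[(c)] If $L(\kappa)$ and $L(\lambda)$ lie in one block of $\fu_\ell$, then
$\kappa\in W\cdot\lambda+\ell X$. So $d(\lambda)$ depends only on the block.
\end{itemize}

\sssn\label{basic} Let $P$ be the sum of the $P(\lambda)$ over restricted
$\lambda$, and put $\sa=\End_{\fu_\ell}(P)^{\rm opp}$. The group $G$ acts on
this finite dimensional algebra, trivially on $\sa/\rad\sa$. The functor
$\Hom_{\fu_\ell}(P,\cdot)$ identifies $\fu_\ell$-modules with $\sa$-modules and
$\C$ with $T$-equivariant $\sa$-modules. It takes finite dimensional
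$\U_\ell$-modules to $G$-equivariant ones. We omit it from the notation.

Thus $\D Z(\lambda)$ becomes the $B^-$-equivariant module
$\Hom_{\fb^-_\ell}(P,\CC_\lambda)$. Write $\Ind=\Ind_{B^-}^G$. Taking invariants
under the small subalgebras commutes with induction (\cite{AJ}, \cite{GK}). So
the quantum Kempf vanishing theorem \cite{RH} says that for dominant $\lambda$
\begin{equation}\label{kempf}
\Ind\D Z(\lambda)=\D W_\ell(\lambda),\qquad R^{>0}\Ind\D Z(\lambda)=0.
\end{equation}

A representative $\dot w\in G$ of $w\in W$ gives an autoequivalence of $\C$. It
takes $L(\lambda+\ell\nu)$ to $L(\lambda+\ell w\nu)$ for restricted $\lambda$,
so it acts on characters by $w$. The module $\dot w_0Z(\lambda)$ is generated by
its lowest weight vector, because this vector survives in its simple head.
Comparing dimensions, and using that $\fu^+_\ell$ is Frobenius, we get
\begin{equation}\label{twist}
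\dot w_0Z(\lambda)\cong\fu_\ell\ten_{\fb^-_\ell}\CC_{w_0\lambda}
\cong\D Z(w_0\lambda+2(\ell-1)\rho).
\end{equation}

\subsection{Cohomology of the small Borel subalgebra.} The next statement is the
part of \cite[\S2]{GK} that does not need $\ell>h$; compare \cite{BNPP}. Linear
functions on $\g$ and on $\n^-$ have degree $2$.

\sssn\label{borel}\Lemma There is a $B^-$-equivariant homomorphism of graded
algebras $\CC[\n^-]\to\Ext_{\fb^-_\ell}(\triv,\triv)$ such that
$\Ext_{\fb^-_\ell}(M,M')$ is finitely generated over $\CC[\n^-]$ for all finite
dimensional $M,M'$.

\dok Let $\CU$ be the De Concini--Kac form of the negative part, specialized at
$\xi$, with augmentation ideal $\CU_+$. It is free over the central subalgebra
generated by the $F_\alpha^\ell$, $\alpha\in R^+$, and these elements generate
the kernel $J$ of $\CU\to\fu^-_\ell$ \cite{DK}. They form a basis of
$\bar J=J/J\CU_+$. The central extension $\CU/J\CU_+$ of $\fu^-_\ell$ gives a
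map $\bar J^*\to\ext^2_{\fu_\ell^-}(\triv,\triv)$. Its image has weights in
$\ell X$, so it lies in $\ext^2_{\fb_\ell^-}(\triv,\triv)$.

Commutators with the divided powers $F_i^{(\ell)}$ are derivations of $\CU$.
They preserve $J$ and induce the action of $\n^-$ on cohomology. Given $x\in J$,
lift it to generic parameter, divide by $[\ell]!$, specialize into $\U_\ell$ and
project to $U(\g)$. This identifies $\bar J$ with $\n^-$, compatibly with the
commutators, and proves equivariance.

For the PBW filtration, $\gr\fu^-_\ell$ is a truncated skew polynomial ring. Its
cohomology is finite over the images of our classes, and these are permanent
cycles. Hence $\Ext_{\fu^-_\ell}(\triv,\triv)$ is finite over $\CC[\n^-]$
(\cite[\S2]{GK}, \cite[\S5]{MPSW}). The general case follows by induction on the
lengths of $M$ and $M'$. \qed

\subsection{Semiinfinite cohomology of small quantum groups.}\label{setup} We use
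the description in \cite{BP}. Let $\CT$ be the subcategory of the bounded derived
category of finite dimensional graded $\fu_\ell$-modules formed by the complexes
that are perfect over $\fu_\ell^-$. It is generated by the modules $Z(\lambda)$
\cite[Lemma 2]{BP}. By \cite[Theorem 1]{BP},
$\ext^{\si+n}_{\fu_\ell}(M,M')$ is the space of diagrams $M\to Y\to M'[n]$ with
$Y\in\CT$, modulo morphisms of diagrams. We sum over all shifts of the grading.
Modules over $\fu_\ell^\sharp$ are identified with $\fu_\ell$-modules by the
semiregular bimodule; this normalizes the weights.

Suppose that $M$ maps to a projective system $M_k\in\CT$ such that
$\varinjlim\Ext_{\fu_\ell}(M_k,Z(\lambda))\to\Ext_{\fu_\ell}(M,Z(\lambda))$ is
bijective for all $\lambda$. Then \cite[Proposition 1]{BP} gives
\begin{equation}\label{limit}
\ext^{\si+n}_{\fu_\ell}(M,M')=\varinjlim\ext^n_{\fu_\ell}(M_k,M').
\end{equation}

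The algebra $\Ext_{\fu_\ell}(\triv,\triv)$ acts by composition. If $M$ and $M'$
are $\U_\ell$-modules, then $\g$ acts by transport of structure, as follows. Let
$x\in\g$ be a weight vector, and extend scalars to $\CC[\epsilon]/(\epsilon^2)$,
giving $\epsilon$ the opposite weight. The automorphism $1+\epsilon x$ acts on
$\sa$, $M$ and $M'$. It preserves the class of complexes that are perfect over
the new scalars and reduce to objects of $\CT$. So it acts on the space of
diagrams through this class, which is
$\Exts_{\fu_\ell}(M,M')\ten\CC[\epsilon]/(\epsilon^2)$.

\subsection{Semiinfinite cohomology of contragradient Weyl modules.} We realize
$\tN$ as $G\times^{B^-}\n^-$. A simple $\fu_\ell$-module $L$ is regarded as a
$\U_\ell$-module with restricted highest weight.

\sssn\Def For $\lambda\in X$, let $\CF_{L,\lambda}$ be the graded
$G$-equivariant coherent sheaf on $\tN$ whose restriction to $\n^-$ is the
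$B^-$-equivariant $\CC[\n^-]$-module $\Ext_{\fb^-_\ell}(L,\CC_\lambda)$.

\smallskip
Clearly $\CF_{L,\lambda+\ell\nu}=\CF_{L,\lambda}\ten p^*\CL(\nu)$. For $\ell>h$
the sheaf $\CF_{\triv,0}$ is the structure sheaf \cite{GK}.

\sssn\label{main}\Theorem Let $\lambda$ be dominant and $L$ simple. Put
$d=d(\lambda)$ and $\CF=\CF_{L,\lambda}$.
\begin{itemize}
\item[(i)] $H^{>0}(\tN,\CF)=0$ and
$H^0(\tN,\CF)=\Ext_{\fu_\ell}(L,\D W_\ell(\lambda))$. The case $L=\triv$,
$\lambda=0$ gives a $G$-equivariant homomorphism
$\CC[\CN]\to\Ext_{\fu_\ell}(\triv,\triv)$.
\item[(ii)] $\CF$ is zero or Cohen--Macaulay of pure dimension
$\sharp(R^+)+d$.
\item[(iii)] $H^i_{\mu^{-1}(\n^+)}(\tN,\CF)=0$ for $i\ne d$.
\item[(iv)] There is an isomorphism of $\g$-modules and $\CC[\CN]$-modules
$$\Exts_{\fu_\ell}(L,\D W_\ell(\lambda))\cong H^d_{\mu^{-1}(\n^+)}(\tN,\CF).$$
The component of degree $j$ on the right corresponds to $\ext^{\si+d+j}$.
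\end{itemize}

\section{The construction of the Koszul grading.}

\subsection{Factorizable sheaves.} Normalize the invariant form so that short
roots have square length $2$. For a sum $\nu$ of simple roots, let $\BA^\nu$ be
the affine space of effective divisors of degree $\nu$ on the line, coloured by
simple roots. We write $t_a$ for the points of a divisor and $\alpha_a$ for their
colours. The space is stratified by the coincidences among the $t_a$ and $0$.
Let $j$ be the inclusion of the open set where all $t_a\ne0$.

Let $\CK$ be the Kummer local system on $\mathbb G_m$ with monodromy $\xi$, and
write $\CK(f)=f^*\CK$. On the open stratum consider the product of the sign local
system and $\CK(f)$, where
\begin{equation}\label{master}
f=\prod_a t_a^{2(\lambda,\alpha_a)}\prod_{a<b}(t_a-t_b)^{-2(\alpha_a,\alpha_b)}.
\end{equation}
Positivity of $f$ trivializes $\CK(f)$ at real points, and this recovers the
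braiding local system of \cite[Part III]{BFS}. Let $\CI^\nu_\lambda$ be its
perverse intermediate extension to the source of $j$.

A {\em factorizable sheaf} of weight at most $\lambda$ is a collection of
perverse sheaves $\CX^\nu$ on the $\BA^\nu$, smooth along the strata, with
associative isomorphisms
$$\psi:\CX^{\nu+\nu'}\cong\CX^\nu\boxtimes\CI^{\nu'}_{\lambda-\nu}.$$
These are given on the analytic open set $U$ of pairs of divisors $(D,D')$ such
that $|t|<|t'|$ for all $t\in D\cup\{0\}$ and $t'\in D'$. One may increase
$\lambda$ by pushing forward along the closed embeddings that add points at $0$.
Let $\FS$ be the category of factorizable sheaves, or direct sums of such, that
have a finite filtration with subquotients $j_{!*}\CI_\lambda$.

\sssn\label{bfs}\Theorem (\cite[Parts 0 and III]{BFS}) Vanishing cycles define an
equivalence $\FS\to\C$. It takes $j_!\CI_\lambda$, $j_*\CI_\lambda$ and
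$j_{!*}\CI_\lambda$ to $Z(\lambda)$, $\D Z(\lambda)$ and $L(\lambda)$.\qed

\smallskip
Our assumptions on $\ell$ imply those stated in \cite[2.2]{FS}; see also
\cite[Theorem 29.2.3]{GL}. The sheaves $\CI_\lambda$ and the construction of the
functor depend only on $\lambda$ modulo $\ell X$. So a shift in $\C$ just
relabels $\lambda$ and leaves the sheaves unchanged.

\sssn\label{stalk}\Lemma Let $\CX\in\FS$ have weight at most $\lambda$, let
$\kappa\le\lambda$, and let $i$ be the inclusion of the origin in
$\BA^{\lambda-\kappa}$. Then canonically
$$\ext^n_\C(Z(\kappa),\CX)=H^n(i^!\CX^{\lambda-\kappa}),\qquad
\ext^n_\C(\CX,\D Z(\kappa))=H^{-n}(i^*\CX^{\lambda-\kappa})^*.$$

\dok The spaces $H^n(i^!\CX^{\lambda-\kappa})$ do not change when $\lambda$
increases, and they form a $\delta$-functor on $\C$. On $j_*\CI_{\kappa'}$ it
vanishes, except that it equals $\CC$ for $n=0$ and $\kappa'=\kappa$. By
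\ref{facts}(a) it therefore vanishes on injectives for $n>0$, so it is universal.
The generator of its value on $Z(\kappa)$ gives a map from
$\Hom_\C(Z(\kappa),\cdot)$ to its degree zero part. This map is bijective on each
$\D Z(\kappa')$, hence on injectives, hence everywhere. The second formula is
dual. \qed

\subsection{The Galois action.} We first make $\psi$ algebraic. Let $V\supset U$
be the Zariski open set of pairs $(D,D')$ with $D'$ disjoint from $D\cup\{0\}$.
Addition of divisors is \'etale on $V$, and the function
$$\varrho(D,D')=\prod_{t_a\in D,\ t_b\in D'}(t_a-t_b)^{-2(\alpha_a,\alpha_b)}$$
is invertible there. On $U$ the factors $1-t_a/t_b$ have canonical logarithms.
They identify the target of $\psi$ with
$(\CX^\nu\boxtimes\CI^{\nu'}_\lambda)\ten\CK(\varrho)$, a sheaf defined on all
of $V$.

\sssn\label{extend}\Lemma The isomorphism $\psi$ extends uniquely to $V$. The
extensions are associative and commute with morphisms in $\FS$.

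\dok The strata of $V$ are connected and each of them meets $U$. So a morphism of
perverse sheaves smooth along the strata is determined by its restriction to $U$.
This proves everything except existence.

For the sheaves $\CI$ themselves, an associative extension is provided by
(\ref{master}) and the multiplicativity of the sign. In general, take
$(D,D')\in V$ and write $D=D_0+D_1$, where $D_0$ is the part at the origin, of
degree $\nu_0$. Near this point, $\psi$ splits off the factor $\CX^{\nu_0}$ from
both $\CX^{\nu+\nu'}$ and $\CX^\nu$. The remaining factors are identified by the
isomorphism for $\CI$ at $(D_1,D')$. By associativity, the resulting local
isomorphism agrees with those constructed at nearby points, and with $\psi$ on
$U$. Morphisms of perverse sheaves glue, so we are done. \qed

\smallskip
Identify the coefficient field $\CC$ with $\overline\Q_2$. Each $\CX^\nu$ is an
iterated extension of intersection complexes of local systems of finite order
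defined over $\Q(\xi)$. By the comparison theorems \cite[6.1]{BBD}, these sheaves
come from \'etale perverse sheaves over $\overline\Q$. So do the morphisms
between them and the isomorphisms of Lemma \ref{extend}. The spaces $\BA^\nu$ and
$V$, the closed embeddings, and the sheaves $\CI$ and $\CK$ with their
factorization are defined over $\Q(\xi)$.

Consequently each $\sigma\in{\rm Gal}(\overline\Q/\Q(\xi))$ gives an
autoequivalence $\sigma^*$ of $\C$. It commutes with the action of $\ell X$ by
shifts. It fixes $Z(\lambda)$, $L(\lambda)$ and $\D Z(\lambda)$, compatibly with
the maps between them. We take $\sigma$ to be a geometric Frobenius element at an
odd place whose residue field has $q$ elements. We normalize its action on
$\CI^\nu_\lambda$ by a half Tate twist for each point, so that this sheaf has
weight zero.

\sssn\label{purity}\Lemma Fix $\kappa,\lambda\in X$. For almost all places, the
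eigenvalues of $\sigma$ on $\ext^n_\C(Z(\kappa),L(\lambda))$ and on
$\ext^n_\C(L(\lambda),\D Z(\kappa))$ have absolute value $q^{n/2}$ for all $n$.

\dok By Lemma \ref{stalk} we must show that $i^!\mathcal Y$ and $i^*\mathcal Y$
are pure of weight zero, where $\mathcal Y=j_{!*}\CI_\lambda^{\lambda-\kappa}$.
For almost all places this can be checked on the reduction \cite[6.1]{BBD}, where
$\mathcal Y$ is pure of weight zero \cite[5.3]{BBD}. Since $f$ is homogeneous,
$\mathcal Y$ is equivariant for the contracting action $t_a\mapsto z^\ell t_a$.
Hence $i^*\mathcal Y=R\Gamma(\mathcal Y)$ and $i^!\mathcal Y=R\Gamma_c(\mathcal Y)$.
The functors $i^*$ and $R\Gamma_c$ do not increase weights, while $i^!$ and
$R\Gamma$ do not decrease them. \qed

\subsection{The grading.} Call a $\Z$-grading of $\sa$ {\em admissible} if it is
$T$-invariant and $\sa_{\ge k}=(\rad\sa)^k$ for all $k\ge0$. Given such a
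grading, we grade $L(\lambda)$ and $P(\lambda)$ with head in degree $0$. The
module $Z(\lambda)$ is the largest quotient of $P(\lambda)$ with weights at most
$\lambda$, so it inherits a grading. Dually, $\D Z(\lambda)$ is graded with socle
in degree $0$. Put $M\langle k\rangle_i=M_{i-k}$, and write $\ext_{\gr}$ for
extensions of graded modules. We call $\Ext(M,M')$ {\em pure} if
$\ext^n_{\gr}(M,M'\langle k\rangle)=0$ for $k\ne n$.

\sssn\label{koszul}\Theorem The algebra $\sa$ has a $G$-invariant admissible
grading. For this grading the spaces
$$\Ext_\C(Z(\kappa),L(\lambda)),\quad\Ext_\C(L(\lambda),\D Z(\kappa)),\quad
\Ext_\C(L(\lambda),L(\kappa))$$
are pure, so that $\sa$ is Koszul. The grading of $\D Z(\lambda)$ is
$B^-$-invariant.

\dok The space $\ext^1_\C(L(\lambda),L(\kappa))$ embeds into
$\ext^1_\C(L(\lambda),\D Z(\kappa))$ if $\kappa<\lambda$, and into
$\ext^1_\C(Z(\lambda),L(\kappa))$ otherwise. Up to shift it is nonzero for
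finitely many pairs. Choose $\sigma$ so that Lemma \ref{purity} applies to these
pairs and to one further, arbitrary, pair.

Choose an isomorphism $\sigma^*P\cong P$ lifting the given one on the head. As
$\sigma^*$ commutes with shifts, we obtain a $T$-equivariant automorphism
$\theta$ of $\sa$, and $\sigma^*$ is the twist by $\theta$. This automorphism is
trivial modulo the radical. The space $\rad\sa/(\rad\sa)^2$ is dual to the sum of
the above $\ext^1$ spaces, so the eigenvalues of $\theta$ on it have absolute
value $q^{-1/2}$. On $(\rad\sa)^k/(\rad\sa)^{k+1}$ they then have absolute value
$q^{-k/2}$. Sorting generalized eigenspaces by absolute value gives an admissible
grading. For the chosen pair, the first two spaces in the theorem are pure for
this grading.

Any two admissible gradings differ by a $T$-equivariant automorphism that is
trivial on $\gr\sa$. Such an automorphism fixes $L(\lambda)$, $Z(\lambda)$ and
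$\D Z(\lambda)$ up to isomorphism. Thus the first two spaces are pure for all
pairs and all admissible gradings. The gradings that split the radical filtration
form a torsor under the unipotent group of automorphisms trivial on $\gr\sa$. The
reductive group $G$ acts on this torsor, so it has a fixed point \cite{Mo}.

Let $P^\bullet$ be a graded projective resolution of $L(\lambda)$. Refine the
order on $X$ to a total order and filter $P^\bullet$ by highest weights. The
filtration is finite on each term, and by \ref{facts}(a) its subquotients are the
complexes
\begin{equation}\label{flag}
Z(\kappa')\ten\Hom_\C(P^\bullet,\D Z(\kappa'))^*,\qquad\kappa'\in X.
\end{equation}
Hence $\ext^n_\C(L(\lambda),L(\kappa))$ is filtered by subquotients of the spaces
$\ext_\C^a(L(\lambda),\D Z(\kappa'))\ten\ext_\C^b(Z(\kappa'),L(\kappa))$ with
$a+b=n$. It is therefore pure.

Finally, let $e\in\sa_0$ be the idempotent of $L(\lambda)$; it is $G$-invariant.
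The projection of $e\D Z(\lambda)$ to its highest weight line is
$B^-$-equivariant. It embeds $\D Z(\lambda)$ equivariantly into a shift of the
injective module $(e\sa)^*$, whose grading is $B^-$-invariant. The image is the
graded submodule that defines the grading of $\D Z(\lambda)$. \qed

\subsection{The $\mathfrak{sl}_2$ step.} Let $\alpha$ be a simple root and
$s=s_\alpha$. Define $r\in\{1,\dots,\ell\}$ by
$r\equiv\langle\lambda+\rho,\alpha^\vee\rangle\pmod\ell$. The minimal parabolic
subalgebra of $\fu_\ell$ attached to $\alpha$ has a simple module of highest
weight $\lambda$ and dimension $r$. Let $Z_\alpha(\lambda)$ be the module induced
from it. For $r=\ell$ this is $Z(\lambda)$.

\sssn\label{sl2}\Lemma
\begin{itemize}
\item[(i)] For $r<\ell$ there is an exact sequence of graded modules
$$0\to Z_\alpha(\lambda-r\alpha)\langle1\rangle\to Z(\lambda)\to
Z_\alpha(\lambda)\to0.$$
\item[(ii)] If $0\le\langle\lambda,\alpha^\vee\rangle<\ell$, then
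$\dot sZ_\alpha(\lambda)\cong Z_\alpha(\lambda)$ as graded modules.
\end{itemize}

\dok (i) The ungraded sequence is induced from $\mathfrak{sl}_2$. Put
$\kappa=\lambda-r\alpha$. This weight is maximal in $\rad Z(\lambda)$ and has
multiplicity one. So $L(\kappa)$ occurs once in $Z(\lambda)$, say in degree $k$,
and the submodule in the sequence is the image of $P(\kappa)\langle k\rangle$.
There is a nonzero graded map $\rad Z(\lambda)\to\D Z(\kappa)\langle k\rangle$.
By \ref{facts}(a) it gives a nonzero class in
$\ext^1_{\gr}(L(\lambda),\D Z(\kappa)\langle k\rangle)$. Purity forces $k=1$.

(ii) The graded module $P(\lambda)$ is fixed by $\dot s$. The character of
$Z_\alpha(\lambda)$ is $s$-invariant, while
$s(\lambda-r\alpha)=\lambda+\alpha$. Hence $Z_\alpha(\lambda)$ is the largest
quotient of $P(\lambda)$ with weights in the $s$-stable set
$\{\kappa\mid\kappa\le\lambda,\ s\kappa\le\lambda\}$. \qed

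\sssn\label{length}\Prop Put $d=d(\lambda)$. Then $Z(\lambda)$ lies in degrees
$[0,d]$, and $\D Z(\lambda)$ lies in degrees $[-d,0]$, both ends being attained.
The socle of $P(\lambda)$ has degree $2d$.

\dok For $w\in W$, call a weight of a module $w$-{\em extreme} if $w\rho^\vee$ is
maximal on it. In $Z(\lambda)$ and in $Z_\alpha(\lambda)$ this weight is unique
and has multiplicity one. Let $\phi_w(\lambda)$ be the degree of the composition
factor of $Z(\lambda)$ that contains it. Then $\phi_1=0$, and $\phi_w$ is
invariant under shifts.

Suppose that $sw>w$. The $w$-extreme weight of $Z(\lambda)$ belongs to the
quotient $Z_\alpha(\lambda)$. If $r<\ell$, the $sw$-extreme weight belongs to the
submodule in Lemma \ref{sl2}(i). By part (ii) and a shift, the $w$-extreme and
$sw$-extreme weights of any $Z_\alpha(\kappa)$ occur in the same degree. Since
$\lambda-r\alpha\equiv s\cdot\lambda\pmod{\ell X}$, we find that
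$\phi_{sw}(\lambda)-\phi_w(s\cdot\lambda)$ is $1$ for $r<\ell$ and $0$ for
$r=\ell$. Running through a reduced expression gives $\phi_{w_0}(\lambda)=d$.
The socle of $Z(\lambda)$ is simple and contains the lowest weight, so $d$ is the
top degree. The claim for $\D Z(\lambda)$ follows from (\ref{twist}).

The multiplicity of $Z(\kappa)\langle k\rangle$ in $P(\lambda)$ equals that of
$L(\lambda)$ in $\D Z(\kappa)_{-k}$. By \ref{facts}(c), only $\kappa$ with
$d(\kappa)=d$ occur, so $0\le k\le d$. The value $k=d$ is attained, because
$L(\lambda)$ is the head of some $\D Z(\kappa)$ by (\ref{twist}). So the top
degree of $P(\lambda)$ is $2d$, and its simple socle lies there. \qed

\section{Proof of the main theorem.}

\subsection{Ordinary cohomology.} Put
$A=\Ext_{\fu_\ell}(\sa_0,\sa_0)^{\rm opp}$. For a graded $\sa$-module $M$, the
Koszul resolution of $\sa_0$ gives a complex $\sF(M)$ of graded $A$-modules. Its
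terms are $\sF(M)^i=A\ten_{\sa_0}M_i$, with $A_n\ten M_i$ placed in internal
degree $n-i$, and
$$\ext^n_{\fu_\ell}(\sa_0,M)=\bigoplus_{i+j=n}H^i(\sF(M))_j.$$
The construction respects the action of any subgroup of $G$. Purity of the left
side means that only $i=0$ occurs. So by Theorem \ref{koszul},
$\sF(\D Z(\lambda))$ is a finite left resolution of
$$\sM_\lambda=\Ext_{\fu_\ell}(\sa_0,\D Z(\lambda))
=\bigoplus_L\Ext_{\fb^-_\ell}(L,\CC_\lambda).$$

\sssn{\bf Proof of \ref{main}(i).} By (\ref{kempf}), the graded components of
$\D Z(\lambda)$ are acyclic for $\Ind$, and inducing them gives a grading of
$\D W_\ell(\lambda)$. By the tensor identity the terms of $\sF(\D Z(\lambda))$
are acyclic, and $\Ind$ turns this complex into $\sF(\D W_\ell(\lambda))$. A
module with a finite left resolution by acyclic modules is acyclic, and the
resolution stays exact under $\Ind$. Thus $R^{>0}\Ind\sM_\lambda=0$, and
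$\sF(\D W_\ell(\lambda))$ is a resolution of $\sN_\lambda=\Ind\sM_\lambda$. Since
$R^i\Ind\sM_\lambda=\bigoplus_LH^i(\tN,\CF_{L,\lambda})$, this proves the first
assertion.

For $L=\triv$ and $\lambda=0$ the isomorphism is adjoint to restriction from
$\fu_\ell$ to $\fb_\ell^-$, so it is multiplicative. We obtain
$$\CC[\CN]=\Ind\CC[\n^-]\longrightarrow\Ind\Ext_{\fb_\ell^-}(\triv,\triv)
=\Ext_{\fu_\ell}(\triv,\triv).\qed$$

Through this map and the tensor product, $\CC[\CN]$ acts centrally on the derived
category of $\fu_\ell$-modules. In particular it maps $G$-equivariantly to the
centre of $A$. On cohomology of $\fb_\ell^-$ it acts by restriction of functions
to $\n^-$. So the isomorphism in (i) is $\CC[\CN]$-linear.

Since $\mu$ is proper, $\sN_\lambda$ is finite over $\CC[\CN]$. The modules
$\D W_\ell(\lambda)$ generate the bounded derived category of finite dimensional
$\U_\ell$-modules, so $A$ is also finite over $\CC[\CN]$. By
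\cite[Theorem 2.12.6]{BGS}, $\sF$ is now an equivalence between the bounded
derived categories of finitely generated graded modules over $\sa$ and over $A$.
The same holds $T$-equivariantly. Explicitly,
\begin{equation}\label{dual}
\ext^i_A(\sF M,\sF M')_j=\ext^{i+j}_{\gr}(M,M'\langle j\rangle).
\end{equation}

\subsection{The Cohen--Macaulay property.} If $L$ is not in the block of
$\lambda$, then $\CF=0$. For the proof of (ii) and (iii) we replace $\sa$ and $A$
by their factors corresponding to this block. Let $Y\subset\CN$ be the support
of $A$.

\sssn{\bf Proof of \ref{main}(ii).} Up to regrading, a simple graded $A$-module
is $\sF(E)$, where $E$ is an indecomposable injective with socle in degree $0$.
By Proposition \ref{length}, $E$ is projective with head in degree $-2d$. So
(\ref{dual}) shows that $\ext^i_A(\sF E,\sF M)$ vanishes unless $M_{i-2d}\ne0$.
Local cohomology at $0\in\CN$ is a direct limit of $\ext_A$ from graded modules
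of finite length. Taking $M=\sa_0$ and $M=\D Z(\lambda)$, we get
$$H^i_{\{0\}}(A)=0\quad(i\ne2d),\qquad H^i_{\{0\}}(\sM_\lambda)=0\quad(i<d).$$
The first equality gives $\dim Y=2d$. The set $Y$ is a finite union of nilpotent
orbits, and an orbit meets $\n^\pm$ in half its dimension
\cite[Theorem 3.3.7]{CG}. Hence
\begin{equation}\label{half}
\dim(Y\cap\n^\pm)\le d.
\end{equation}
The graded module $\sM_\lambda$ is supported on $Y\cap\n^-$ and has depth at
least $d$ at the origin. So it is Cohen--Macaulay of pure dimension $d$, and so
are its nonzero summands. Locally on the flag variety, $\CF$ is the pullback of
such a summand along a smooth map of relative dimension $\sharp(R^+)$. \qed

\subsection{Local cohomology with coefficients in $\CF$.}

\sssn\label{vanish}{\bf Proof of \ref{main}(iii).} The set $\mu^{-1}(\n^+)$ is the
union of the conormal bundles to the Schubert cells, so it has dimension
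$\sharp(R^+)$. By (ii), the depth of $\CF$ along it is at least $d$. This gives
the vanishing for $i<d$.

Put $S=\CC[\g]$ and $N=H^0(\tN,\CF)$. This is a summand of $\sN_\lambda$, so it
is supported on $Y$. By (i) and the equality $\CN\cap\fb^+=\n^+$,
\begin{equation}\label{down}
H^i_{\mu^{-1}(\n^+)}(\tN,\CF)=H^i_{\n^+}(N)=H^i_{\fb^+}(N).
\end{equation}
The only local cohomology modules of $S$ along $\fb^+$ and along $\n^-$ are
$H^{\dim\n^-}_{\fb^+}(S)$ and $H^{\dim\fb^+}_{\n^-}(S)$. Their monomial bases
show that they have finite dimensional weight spaces for $T\times\CC^*$. The
residue pairing makes them graded duals of each other, up to a change of degree.
Tensor the first with a finite free $T\times\CC^*$-equivariant resolution of $N$,
and the second with the dual complex. We see that the graded dual of
$H^i_{\fb^+}(N)$ is the cohomology in degree $\dim\g-i$ of
$$R\Gamma_{\n^-}\RHom_S(N,S)=\RHom_S(N,R\Gamma_{Y\cap\n^-}S).$$
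By (\ref{half}) this complex has no cohomology below degree $\dim\g-d$. This
gives the vanishing for $i>d$. \qed

\subsection{Semiinfinite cohomology.} Here $\sa$ and $A$ are again the full
algebras.

\sssn{\bf Proof of \ref{main}(iv).} Let $e$ be the idempotent of $L$, so that
$\sF(L)=Ae$. Let $I\subset\CC[\CN]$ be the ideal of $\n^+$. Define a projective
system of $T$-equivariant complexes $L_k$, with maps $L\to L_k$, by
$\sF(L_k)=Ae/I^kAe$.

We claim that $L_k\in\CT$. The module $\Ext_{\fu_\ell}(\sa_0,L_k)$ is killed by
$I^k$. By induction on the length, $\Ext_{\fu_\ell}(M,L_k)$ is killed by a power
of $I$ for every finite dimensional $M$. Take
$M=\fu_\ell\ten_{\fb_\ell^-}\CC_\kappa$. Then the $\CC[\n^-]$-module
$\Ext_{\fb^-_\ell}(\CC_\kappa,L_k)$ is supported on $\n^-\cap\n^+=\{0\}$. It is
finitely generated by Lemma \ref{borel}, hence finite dimensional. As this holds
for all $\kappa$, the complex $L_k$ is perfect over $\fb_\ell^-$, and the claim
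follows.

The ring $A$ is finite over the central ring $\CC[\CN]$, so
$\varinjlim\RHom_A(A/I^kA,\cdot)=R\Gamma_{\n^+}$. For any graded $M$, formula
(\ref{dual}) now gives
\begin{equation}\label{compare}
\varinjlim\ext^n_{\fu_\ell}(L_k,M)=
\bigoplus_{i+j=n}H^i\bigl(R\Gamma_{\n^+}\,e\sF(M)\bigr)_j.
\end{equation}
By (\ref{twist}) and $G$-equivariance, the cohomology of $\sF(Z(\kappa))$ is
supported on $\dot w_0\n^-=\n^+$. So for $M=Z(\kappa)$ the right side is
$\ext^n_{\fu_\ell}(L,M)$, and (\ref{limit}) applies to the system $L_k$. For
$M=\D W_\ell(\lambda)$ the complex $e\sF(M)$ is a resolution of
$e\sN_\lambda=H^0(\tN,\CF)$. Combining (\ref{limit}), (\ref{compare}),
(\ref{down}) and (iii) gives the isomorphism.

An element of $\CC[\CN]$ acts on the left side by composition with its image in
$\Ext_{\fu_\ell}(L,L)$. The functor $\sF$ turns this into multiplication on $Ae$,
so the isomorphism is $\CC[\CN]$-linear. All the identifications persist over
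$\CC[\epsilon]/(\epsilon^2)$. They are natural for automorphisms of the graded
data $(\sa,L,M)$ that preserve the $I$-adic topology of $A$. For $x\in\g$, the
automorphism $1+\epsilon x$ of \ref{setup} is of this kind, because the gradings
are $G$-invariant and $xI^{k+1}\subset I^k$. It induces the usual action of $x$
on local cohomology. So the isomorphism is $\g$-linear. \qed

\section{Further results.}

\subsection{The character formula.} Let $\Q(t)(X)$ be the field of rational
functions in $t$ and the exponentials $e^\lambda$, $\lambda\in X$. Let
$\Q(t)(\ell X)$ be the subfield generated by $t$ and the $e^{\ell\nu}$. For a
simple root $\alpha$ put
\begin{equation}\label{star}
s_\alpha\star e^\lambda=
\begin{cases}
\dfrac{(1-t^2)e^\lambda+t(1-e^{\ell\alpha})e^{s_\alpha\cdot\lambda}}
{1-t^2e^{-\ell\alpha}},&0\le\langle\lambda,\alpha^\vee\rangle\le\ell-2,\\[2mm]
e^\lambda,&\langle\lambda,\alpha^\vee\rangle=\ell-1.
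\end{cases}
\end{equation}
Extend this additively by the rule
$s_\alpha\star(fg)=s_\alpha(f)(s_\alpha\star g)$ for $f\in\Q(t)(\ell X)$. The
proof below shows that this defines an action of $W$. Put
$$\Delta=\prod_{\alpha\in R^+}(1-e^{-\ell\alpha}),\qquad
\Pi=\sum_{w\in W}w\star\Delta^{-1}.$$
The field $\Q(t)(X)$ is the direct sum of the lines $e^\lambda\Q(t)(\ell X)$ over
$\lambda\in X/\ell X$. Write the component of $\Pi$ in such a line as
$e^\lambda\pi_\lambda$. Let $m_\lambda$ be obtained from $\pi_\lambda$ by the
substitution $e^\gamma\mapsto e^{-\gamma}$. Finally, let $\eta(\lambda)$ be the
sum over $\alpha\in R^+$ of the residues of
$\langle\lambda+\rho,\alpha^\vee\rangle$ modulo $\ell$, taken in $[0,\ell-1]$.

\sssn\label{char}\Theorem For every dominant $\lambda$,
$$\sum_nt^n\ch\ext^{\si+n}_{\fu_\ell}(\triv,\D W_\ell(\lambda))
=(-t)^{d(\lambda)}\sum_{w\in W}w\left(\frac{m_\lambda}{\Delta}\right).$$
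Here $w$ acts in the usual way, and the sum is expanded in powers of the
$e^{-\ell\alpha}$, $\alpha\in R^+$, with coefficients Laurent series in $t$. The
space $\ext^{\si+n}$ vanishes unless
$n\equiv d(\lambda)+\eta(\lambda)-\eta(0)\pmod2$.

\dok Consider the Grothendieck group of graded $T$-equivariant $\sa$-modules,
with $\langle1\rangle$ acting as $-t$. It is free over $\Z[t^{\pm1}][\ell X]$ on
the restricted simple modules, and $W$ acts on it semilinearly, fixing this
basis. We have $[Z(\lambda)]\equiv[L(\lambda)]$ modulo $t$. So after extending
scalars to $\Q(t)(\ell X)$, the rule $[Z(\lambda)]\mapsto e^\lambda$ identifies
it with $\Q(t)(X)$. For $r<\ell$, Lemma \ref{sl2}(i) gives
$$e^\lambda=[Z_\alpha(\lambda)]-t[Z_\alpha(\lambda-r\alpha)],\qquad
[Z_\alpha(\lambda)]=\frac{e^\lambda+te^{\lambda-r\alpha}}{1-t^2e^{-\ell\alpha}}.$$
Suppose that $0\le\langle\lambda,\alpha^\vee\rangle\le\ell-2$. By Lemma
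\ref{sl2}(ii), $s_\alpha$ fixes $[Z_\alpha(\lambda)]$ and multiplies
$[Z_\alpha(\lambda-r\alpha)]$ by $e^{\ell\alpha}$. If
$\langle\lambda,\alpha^\vee\rangle=\ell-1$, it fixes $[Z(\lambda)]$. Hence the
action of $W$ is given by (\ref{star}).

By (\ref{kempf}) and Weyl's character formula,
$[\triv]=\sum_ww\star([\D Z(0)]/\Delta)$. The graded components of $Z(0)$ and
$\D Z(0)$ are their radical and socle layers, respectively, and contragradient
duality exchanges them. Replacing $t$ by $t^{-1}$ in the basis of simple modules,
we get $[\triv]=\Pi$. On the other hand, (\ref{flag}) and purity give the
$t$-adic expansion
$$[\triv]=\sum_{n,\kappa}t^ne^\kappa\dim\ext^n_\C(\triv,\D Z(\kappa)).$$
The part of weight $\gamma$ in $\Ext_{\fb^-_\ell}(\triv,\CC_\lambda)$ is
$\Ext_\C(\triv,\D Z(\lambda-\gamma))$. So the graded character of this module is
$m_\lambda$. By Theorem \ref{main}(i), the graded character of
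$N=H^0(\tN,\CF_{\triv,\lambda})$ is $\sum_ww(m_\lambda/\Delta)$.

Now use a finite free resolution of $N$ over $S$, as in \ref{vanish}. The Euler
characteristic of $R\Gamma_{\fb^+}S$ is the rational function $\ch S$, expanded
as in the statement. The same therefore holds for $N$. Parts (iii) and (iv) of
Theorem \ref{main} now give the formula.

The function $\eta$ is $\ell X$-periodic. Since $\ell$ is odd,
$\eta(s_\alpha\cdot\lambda)-\eta(\lambda)$ is odd in the first case of
(\ref{star}). Hence the involution
$f(t)e^\lambda\mapsto(-1)^{\eta(\lambda)}f(-t)e^\lambda$, where
$f\in\Q(t)(\ell X)$, commutes with $\star$. It multiplies $\Pi$ by
$(-1)^{\eta(0)}$. So $m_\lambda$ has parity $\eta(\lambda)-\eta(0)$ in $t$, which
proves the last assertion. \qed

\subsection{Highest weights divisible by $\ell$.}\label{small} By the last proof,
the algebra $\Ext_{\fb_\ell^-}(\triv,\triv)$ lies in even degrees, so it is
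commutative. Put
$$\tN_\ell=G\times^{B^-}\operatorname{Spec}\Ext_{\fb_\ell^-}(\triv,\triv).$$
This scheme is finite over $\tN$, and equals $\tN$ for $\ell>h$. Let $\mu_\ell$
and $p_\ell$ be its maps to $\CN$ and to the flag variety. Theorem \ref{main}
then takes the same shape as Arkhipov's theorem.

\sssn\Cor The scheme $\tN_\ell$ is Cohen--Macaulay of dimension
$\sharp(R^+)+d(0)$, and for dominant $\nu$
$$\Exts_{\fu_\ell}(\triv,\D W_\ell(\ell\nu))=
H^{d(0)}_{\mu_\ell^{-1}(\n^+)}(\tN_\ell,p_\ell^*\CL(\nu))$$
as modules over $\g$ and over $\CC[\CN]$.\qed

\smallskip
For $\ell<h$ one cannot use $\tN$ and $\sharp(R^+)$ here. Some coroot then has
height $\ell$, so $d(0)<\sharp(R^+)$. By (\ref{half}), the support of the left
side has dimension at most $d(0)$. But
$H^{\sharp(R^+)}_{\mu^{-1}(\n^+)}(\tN,p^*\CL(\nu))$ is nonzero at the generic
point of $\n^+$.

\subsection{Remaining roots of unity.}\label{limits} We have not treated even
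$\ell$, or $\ell$ divisible by $3$ in type $G_2$. There the quantum Frobenius map
changes its form, and the statement itself has to be modified. The only other
case left out is $\ell=3$ in types $B$, $C$ and $F$. It is excluded because it
lies outside the hypotheses under which Theorem \ref{bfs} is stated in \cite{FS}.

\end{document}
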